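\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rin}{\cR_{\mathrm{in}}}
\newcommand{\Rout}{\cR_{\mathrm{out}}}
\newcommand{\Raux}{\cR_{\mathrm{aux}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Three-Receiver Quantum Broadcast Channels:\\ Classical Communication Beyond the Single-Letter Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
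A broadcast channel with degraded message sets carries a common message to all receivers and further messages to smaller and smaller groups of them. For the three-receiver multilevel classical-quantum channel, Salek, Hayden and Hayashi gave an achievable region and a no-go region. The two are described by the same inequalities, with classical auxiliary systems in the first and quantum ones in the second. We improve each bound by a factor approaching two, which is the largest possible. For an explicit family of degraded channels with binary input, we determine the limit of the normalized capacity region. It is a quadrilateral that varies from a triangle to a square with the channel parameters. The earlier achievable region always tends to the triangle, and the earlier no-go region always tends to the square. The matching bounds come from a code that separates relative from global signs, and from a general no-go theorem with a classical auxiliary variable. With $K$ receivers and $K$ nested messages, the gain over single-letter superposition coding approaches the optimal factor $K$. Finally, we prove an exponential strong converse at the capacity region of every classical-quantum broadcast channel with nested messages.
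\end{abstract}

\section{Introduction and Problem Setup}

The broadcast channel was introduced by Cover \cite{cover}, together with superposition coding. This technique achieves the capacity region of classical degraded channels \cite{bergmans,gallager} and of classical two-receiver channels with degraded message sets \cite{km}. Nair and El Gamal \cite{neg} combined it with non-unique decoding to solve the three-receiver multilevel channel. In that model a common message goes to three receivers, a private message goes to the first, and the second receiver is a degraded version of the first. In all these cases the answer is single-letter, so nothing is gained by treating several channel uses as one letter.

A classical-quantum (cq-) broadcast channel $W:x\to\rho_x^{B_1\cdots B_K}$ has a classical input and quantum outputs. Yard, Hayden and Devetak \cite{yhd} extended superposition coding to two quantum receivers (see also \cite{sw}). For degraded channels their converse has the same form as the achievable region, but its auxiliary system is quantum. They asked whether such an outer bound is achievable, and whether it remains valid with a classical auxiliary. Salek, Hayden and Hayashi \cite{shh} treated three receivers. Their main result, on the multilevel channel, leaves the same gap. They also conjectured an exponential strong converse for their no-go region.

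The gap closes for Hadamard broadcast channels \cite{wdw}. For two degraded receivers, Cheng, Datta and Rouz\'e \cite{cdr} proved a maximal-error strong converse outside the quantum-auxiliary region. Beigi and Gohari \cite{bg} showed that conditioning on a quantum system is richer than conditioning on a classical one. The closest precedent for our examples is the work of Tikku, Berta and Renes \cite{tbr}, which builds on \cite{srs}. They used binary symmetric, erasure and pure-state channels, with parity and repetition pre-processing, to show that the private information of cq-wiretap channels is not additive. Their channels are necessarily non-degraded, because private information is additive on degraded channels. Other recent separations concern Marton's region for non-degraded classical channels \cite{hll}, coset codes for three-user cq-broadcast channels \cite{bp}, and strong data processing constants of quantum-input channels \cite{cao}. To our knowledge, it has remained open whether either bound of \cite{yhd,shh} is the capacity region of a degraded cq-channel.

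The following picture explains why superposition coding can be beaten. Let the input be a sign. A weak receiver obtains it as the phase of a very faint pure state, and a strong receiver also obtains a noisy classical reading of it. In a short block, the noisy readings reveal almost nothing about the relative signs. The faint pure states behave in the opposite way, since flipping every sign of the block adds little to their entropy. The sender can therefore place the common message in the relative signs and the private message in the global sign of each block. The two messages then hardly compete. That relative phases of faint signals can be read jointly is familiar from Hadamard codes in optical communication \cite{guha}.

\medskip
\textbf{Results:} We give a family of multilevel channels, built from bits and qubits, and find the exact limit of its normalized capacity region (Theorem \ref{main}). Each bound of \cite{shh} can be off by a factor approaching two, and never by more. No fixed number of letters repairs the achievable region. Deleting the third receiver answers both questions of \cite{yhd} in the negative. Our converse is a new no-go theorem, valid for all three-receiver cq-channels, whose auxiliary variable is classical and of bounded size (Theorem \ref{aux}). For three-degraded message sets we gain a factor approaching three over \cite[Theorem 9]{shh}, and for $K$ receivers a factor approaching $K$ over superposition coding (Theorem \ref{factorK}). Lastly, we prove an exponential strong converse for the average error at the capacity region itself (Theorem \ref{strong}). This implies the conjecture of \cite{shh}, and it applies to a strictly larger set of rates than \cite{cdr}.

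\medskip
Sec.~\ref{found} fixes notation and states three lemmas. Sec.~\ref{multi} treats the multilevel channel, Sec.~\ref{many} treats three or more nested messages, and Sec.~\ref{sc} contains the strong converse. We close with a discussion, followed by an appendix proving the lemmas.

\section{Foundations and Methodology}\label{found}

Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are natural. We write $S$ for the von Neumann entropy, $I$ for (conditional) mutual information and $h$ for the binary entropy. We often use
\begin{equation}\label{hb}
p\ln(1/p)\le h(p)\le p\,(1+\ln(1/p)).
\end{equation}
A cq-channel is named by its output system. We write $A\preceq B$ if one cptp map takes $\rho_x^B$ to $\rho_x^A$ for all $x$. Auxiliary variables are classical unless stated otherwise, and outputs depend on them only through the input. We abbreviate $U_{<l}=(U_0,\dots,U_{l-1})$, and similarly $U_{\le l}$. If two outputs $A,A'$ are in a product state for every input, then subadditivity of entropy gives
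\begin{equation}\label{sub}
I(X;AA'|U)\le I(X;A|U)+I(X;A'|U).
\end{equation}

\begin{definition}
A $K$-degraded message set code of length $n$ and rates $R=(R_0,\dots,R_{K-1})$ for $W:x\to\rho_x^{B_1\cdots B_K}$ consists of:
\begin{itemize}
\item independent uniform messages $M_0,\dots,M_{K-1}$, where $M_l$ takes $\lceil e^{nR_l}\rceil$ values;
\item a codeword $x^n(m)$ for each message tuple $m$;
\item for each $j$, a POVM on $B_j^{\otimes n}$ that estimates $(M_0,\dots,M_{K-j})$.
\end{itemize}
The success probability $P_s$ is the probability, averaged over messages, that all estimates are correct. The capacity region $\cC(W)$ is the closure of the set of rates admitting codes with $P_s\to1$. For $K=3$, the two-degraded message set is the case of a trivial middle message. The message intended only for $B_1$ is then renamed $M_1$.
\end{definition}

Let $\cS(W)$ be the set of nonnegative tuples such that, for some $p(u_0,\dots,u_{K-1},x)$,
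\[
R_l\le\min_{j\le K-l}I(U_l;B_j|U_{<l}),\qquad l=0,\dots,K-1 .
\]
The first lemma is the standard superposition coding theorem \cite{yhd,sw}, written for $K$ layers.

\begin{lemma}\label{superpos}
For every $k\ge1$ we have $\frac1k\cS(W^{\otimes k})\subseteq\cC(W)$.
\end{lemma}

Our examples have input $x\in\{+1,-1\}$ and use two components. The binary symmetric channel $Y$ with bias $\gamma\in(0,1)$ is given by $p(y|x)=(1+\gamma xy)/2$. Its capacity is
\begin{equation}\label{series}
c(\gamma)=\ln2-h\Big(\frac{1-\gamma}{2}\Big)=\sum_{j\ge1}\frac{\gamma^{2j}}{2j(2j-1)}=\frac{\gamma^2}{2}+O(\gamma^4).
\end{equation}
The pure-state channel $Q$ with parameter $\lambda\in(0,\frac12]$ outputs
\[
\ket{\psi_x^\lambda}=\sqrt{1-\lambda}\,\ket0+x\sqrt\lambda\,\ket1,\qquad \langle\psi_+^\lambda|\psi_-^\lambda\rangle=1-2\lambda .
\]
Its erased version $Q[s,\lambda]$ outputs $(1-s)\proj{\perp}+s\proj{\psi_x^\lambda}$, where $\ket{\perp}$ is orthogonal to the qubit. Thus $I(X;Q[s,\lambda]|U)=s\,I(X;Q|U)$. Both components are controlled by the conditional variance
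\[
v(X|U)=1-\E\big[(\E[X|U])^2\big]\in[0,1].
\]

\begin{lemma}\label{binary}
Let $v=v(X|U)$.
\begin{enumerate}
\item[(a)] $c(\gamma)\,v\le I(X;Y|U)\le c(\gamma)-\frac{\gamma^2}{2}(1-v)$.
\item[(b)] $h(\lambda)\,v\le I(X;Q|U)=S(Q|U)\le\min\{h(\lambda),\,h(\lambda)v+\lambda\}$.
\item[(c)] The equal mixture of two unit vectors with inner product $g\in[0,1]$ has entropy $h(\frac{1-g}{2})$.
\item[(d)] If $2\lambda\le s\le1$, then $Q[s,\lambda/s]\preceq Q$.
\end{enumerate}
\end{lemma}

The last lemma is the Fano-type inequality of \cite{cdr}, adapted to messages that need not be uniform.

\begin{lemma}\label{fano}
Let $x\to\rho_x^B$ have output dimension at most $d$, let $(J,X^n)$ be any pair of random variables, and let $a>0$. Suppose a POVM $\{\Lambda_j\}$ satisfies $\tr\rho_{x^n}^{B^n}\Lambda_j\ge e^{-a}$ whenever $p(j,x^n)>0$. Then
\[
S(J|B^n)\le a+2\sqrt{dna}.
\]
\end{lemma}

\section{Three-receiver multilevel quantum broadcast channel with two-degraded message set}\label{multi}

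A channel $x\to\rho_x^{B_1B_2B_3}$ is multilevel if $B_2\preceq B_1$. The bounds of \cite{shh} are given by
\begin{equation}\label{shh}
\begin{aligned}
R_0&\le\min\{I(U;B_2),I(V;B_3)\},\\
R_1&\le I(X;B_1|U),\\
R_0+R_1&\le I(V;B_3)+I(X;B_1|V).
\end{aligned}
\end{equation}
Let $\Rin(W)$ be the closure of the set of nonnegative pairs satisfying \eqref{shh} for a classical Markov chain $U-V-X$. Define $\Rout(W)$ in the same way with quantum $U,V$ and states $\sum_xp(x)\proj x\otimes\rho_x^{UV}\otimes\rho_x^{B_1B_2B_3}$, where $\rho_x^V$ is the image of $\rho_x^U$ under a cptp map. The $k$-letter region is $\cR_k(W)=\frac1k\Rin(W^{\otimes k})$. Theorems 4 and 6 of \cite{shh} give
\[
\Rin=\cR_1\subseteq\cR_k\subseteq\cC\subseteq\Rout .
\]

We study the channel $W_{\lambda,\gamma}$ with outputs
\[
B_1=(Y,Q),\qquad B_2=Q,\qquad B_3=Q .
\]
Each receiver has its own copy of $\ket{\psi_x^\lambda}$, and all components are independent given $x$. The degrading map simply discards $Y$. Put $L=\ln(1/\lambda)$ and normalize the rates as
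\[
r_0=\frac{R_0}{h(\lambda)},\qquad r_1=\frac{R_1}{\gamma^2/2}.
\]
For $b\in[0,1]$ let
\[
\cP_b=\{(r_0,r_1):\ r_0\ge0,\ \ 0\le r_1\le1,\ \ r_0+(1-b)r_1\le1\}.
\]
This is the convex hull of $(0,0),(1,0),(b,1),(0,1)$. In particular $\cP_0$ is the time-sharing triangle and $\cP_1$ is the unit square.

\begin{theorem}\label{main}
Let $\lambda\to0$. Let $\gamma=\gamma(\lambda)$ and the positive integer $k=k(\lambda)$ satisfy
\begin{equation}\label{regime}
\gamma\to0,\qquad \frac{h(\lambda)}{\gamma^2}\to0,\qquad \frac{\ln(1/\gamma^2)}{L}\to\beta\in[0,1],\qquad \frac{\ln k}{L}\to\kappa\in[0,\infty).
\end{equation}
Then the normalized regions of $W_{\lambda,\gamma}$ converge in Hausdorff distance:
\[
\Rin\to\cP_0,\qquad \cR_k\to\cP_{\min\{\kappa,\beta\}},\qquad \cC\to\cP_\beta,\qquad \Rout\to\cP_1 .
\]
The no-go region $\Raux$ of Theorem \ref{aux} below converges to $\cP_\beta$.
\end{theorem}

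Every $\beta$ occurs: take $\gamma^2=1/L$ for $\beta=0$, $\gamma^2=\lambda^\beta$ for $0<\beta<1$, and $\gamma^2=\lambda L^2$ for $\beta=1$. For $0<\beta<1$ and small $\lambda$, both inclusions $\Rin\subseteq\cC\subseteq\Rout$ are strict on the same channel. For $\beta=1$ the achievable region misses a factor approaching two in the direction $r_0=r_1$. For $\beta=0$ the no-go region overshoots by that factor. These are the worst cases.

\begin{proposition}\label{two}
Every multilevel channel satisfies $\Rout\subseteq2\Rin$.
\end{proposition}
\begin{proof}
Let $C_0=\max_p\min\{I(X;B_2),I(X;B_3)\}$ and $C_1=\max_pI(X;B_1)$. Data processing and the identity $I(X;B_1|U)=I(X;B_1)-I(U;B_1)$ give
\begin{equation}\label{box}
\Rout\subseteq[0,C_0]\times[0,C_1].
\end{equation}
Now toss a fair coin. On heads, draw $X$ from the maximizer for $C_0$ and let $U=V$ record the coin and $X$. On tails, draw $X$ from the maximizer for $C_1$ and let $U=V$ record only the coin. This shows $(C_0/2,C_1/2)\in\Rin$.
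\end{proof}

We prove Theorem \ref{main} in Subsection \ref{asym}, after deriving bounds that hold for fixed parameters. Since $B_2$ and $B_3$ have the same marginal channel, the choice $V=U$ is optimal in \eqref{shh}. Hence $\cR_k(W_{\lambda,\gamma})$ is the closure of the set of nonnegative pairs with
\begin{equation}\label{Rk}
kR_0\le I(U;Q^k),\qquad kR_1\le I(X^k;Y^kQ^k|U)
\end{equation}
for some $p(u,x^k)$. This region is achievable by Lemma \ref{superpos}. It is convex, because a time-sharing variable can be included in $U$.

\subsection{Block-sign code construction}

\subsubsection{Codebook generation and encoding}
Group the channel uses into blocks of length $k$. For each common message, draw a cloud center consisting of one uniform sign per channel use. For each private message, draw one further uniform sign per block, independently for each cloud. The sender multiplies each block of the cloud center by its block sign. On one block, this is the superposition code for
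\[
U=(U_1,\dots,U_k),\qquad X_i=A\,U_i,
\]
where $A,U_1,\dots,U_k$ are independent uniform signs.

\subsubsection{Decoding and analysis of rates}
All receivers decode the cloud center, and $B_1$ then decodes the block signs, as in Lemma \ref{superpos}. It remains to evaluate \eqref{Rk}.

\begin{proposition}\label{code}
Write $c=c(\gamma)$. If $k\lambda\le\frac12$ and $(k-1)c\le1$, then
\[
\big(\lambda\ln k,\ c-(k-1)c^2\big)\in\cR_k(W_{\lambda,\gamma}).
\]
\end{proposition}
\begin{proof}
\textbf{\emph{Common message:}} The $X_i$ are independent and uniform, so $S(Q^k)=kh(\lambda)$. Given $U$, the state of $Q^k$ is an equal mixture of two vectors with inner product $(1-2\lambda)^k\ge1-2k\lambda$. By Lemma \ref{binary}(c),
\[
I(U;Q^k)\ge kh(\lambda)-h(k\lambda)=k\lambda\ln k+kf(\lambda)-f(k\lambda)\ge k\lambda\ln k .
\]
Here $f(p)=-(1-p)\ln(1-p)$, and the last step holds because $f$ is concave with $f(0)=0$.

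\textbf{\emph{Private message:}} Let $m_i=\E[A|U,Y^{i-1}]$. By \eqref{series} and \eqref{sub},
\[
\tfrac12\E m_i^2\le\E\,c(m_i)=I(A;Y^{i-1}|U)\le(i-1)c .
\]
Since $v(X_i|U,Y^{i-1})=1-\E m_i^2$, Lemma \ref{binary}(a) yields
\[
I(X^k;Y^kQ^k|U)\ge\sum_{i=1}^kI(X_i;Y_i|U,Y^{i-1})\ge\sum_{i=1}^kc\,\big(1-2(i-1)c\big)=k\big(c-(k-1)c^2\big).\qedhere
\]
\end{proof}

\subsection{No-go region}

To avoid conditioning on quantum systems, we strengthen the first receiver and weaken the other two until a classical channel fits between them. This combines the auxiliary-receiver method of Gohari and Nair \cite{gn} with the classical intermediate system used for Hadamard channels in \cite{wdw}.

\begin{theorem}\label{aux}
Let $W$ be any three-receiver cq-broadcast channel with two-degraded message set. Let $Z$ be a classical channel and let $F,D_2,D_3$ be cq-channels, all with input $X$, such that
\[
B_1\preceq F,\qquad D_j\preceq Z\preceq F,\qquad D_j\preceq B_j\qquad(j=2,3).
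\]
Then for every $(R_0,R_1)\in\cC(W)$ there is a distribution $p(u,x)$ with $|\mathcal U|\le|\mathcal X|+2$ such that
\begin{equation}\label{auxeq}
R_0\le\min_{j=2,3}\big\{I(X;B_j)-I(X;D_j|U)\big\},\qquad R_1\le I(X;F|U).
\end{equation}
Thus $\cC(W)\subseteq\Raux(W)$, where $\Raux(W)$ is the intersection of these regions over all admissible $(Z,F,D_2,D_3)$.
\end{theorem}
\begin{proof}
Take codes with $P_s\to1$. Let $X^n$ be the transmitted codeword and set $U_i=(M_0,Z^{i-1})$, which is classical. Fano's inequality and the Holevo bound give
\begin{align*}
nR_1-o(n)&\le I(X^n;F^n|M_0)=\sum_i\big[S(F_i|M_0,F^{i-1})-S(F_i|X_i)\big]\\
&\stackrel{\text{(a)}}{\le}\sum_i\big[S(F_i|U_i)-S(F_i|X_i)\big]=\sum_iI(X_i;F_i|U_i).
\end{align*}
Step (a) is data processing. Indeed, applying the map $F\to Z$ to the first $i-1$ outputs turns the state of $(M_0,F^{i-1},F_i)$ into that of $(M_0,Z^{i-1},F_i)$.

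Next fix $j\in\{2,3\}$ and write $B=B_j$, $D=D_j$. Then
\begin{align*}
nR_0-o(n)&\le I(M_0;B^n)=I(X^n;B^n)-I(X^n;B^n|M_0)\\
&\stackrel{\text{(b)}}{\le}I(X^n;B^n)-\sum_i\big[S(D_i|M_0,D^{i-1})-S(D_i|X_i)\big]\\
&\stackrel{\text{(c)}}{\le}I(X^n;B^n)-\sum_iI(X_i;D_i|U_i),
\end{align*}
where $D_i$ now denotes the $i$-th output of $D$. Step (b) uses $D\preceq B$. Step (c) uses $D\preceq Z$ in the same way as (a).

Let $T$ be uniform on $\{1,\dots,n\}$, and put $U=(T,U_T)$ and $X=X_T$. Subadditivity and concavity give $I(X^n;B^n)\le nI(X;B)$. Hence \eqref{auxeq} holds up to $o(1)$. By the support lemma \cite{ck}, $|\mathcal X|+2$ values of $U$ suffice to preserve $p(x)$ and the three conditional mutual informations. Such distributions form a compact set, so we may pass to the limit in $n$ and then to the closure of the achievable rates.
\end{proof}

\begin{remark}
Suppose the map $B_1\to B_2$ measures and prepares, and $B_2\preceq B_3$. Take $Z$ to be the measurement outcome, $F=B_1$ and $D_2=D_3=B_2$. Then \eqref{auxeq} is the superposition region, as in \cite{wdw}. The freedom to change the receivers is what makes the theorem useful for other degrading maps.
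\end{remark}

We apply the theorem to $W_{\lambda,\gamma}$ with a parameter $s\in[2\lambda,1]$. Let $Z$ reveal $x$ with probability $s$ and erase it otherwise. Take $F=(Y,Q,Z)$ with independent components, and $D_2=D_3=Q[s,\lambda/s]$. Clearly $D_j\preceq Z$, and $D_j\preceq B_j$ is Lemma \ref{binary}(d). By \eqref{sub} and Lemma \ref{binary}(a,b), every pair in $\Raux$ satisfies
\begin{equation}\label{capbound}
R_0\le h(\lambda)-v\,s\,h(\lambda/s),\qquad R_1\le c(\gamma)-\tfrac{\gamma^2}{2}(1-v)+h(\lambda)+s\ln2
\end{equation}
for some $v\in[0,1]$.

\subsection{Evaluation of the earlier bounds}

\begin{proposition}\label{kletter}
For every pair in $\cR_k(W_{\lambda,\gamma})$ there is $v\in[0,1]$ such that, for all $s\in[2\lambda,1]$,
\[
R_0\le h(\lambda)-v\,(1-s)^{k-1}s\,h(\lambda/s),\qquad R_1\le c(\gamma)-\tfrac{\gamma^2}{2}(1-v)+h(\lambda).
\]
For $k=s=1$ the first bound reads $R_0\le(1-v)h(\lambda)$.
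\end{proposition}
\begin{proof}
Start from \eqref{Rk} and put $v=\frac1k\sum_iv(X_i|U)$. The bound on $R_1$ follows from \eqref{sub} and Lemma \ref{binary}(a,b). For $R_0$, let $D=Q[s,\lambda/s]$. Lemma \ref{binary}(d) gives
\[
I(U;Q^k)=S(Q^k)-I(X^k;Q^k|U)\le kh(\lambda)-I(X^k;D^k|U).
\]
The erasure pattern is visible in $D^k$ and is independent of $(U,X^k)$. So $I(X^k;D^k|U)$ is an average, over patterns, of nonnegative terms. Keeping only the patterns with exactly one unerased position, and using Lemma \ref{binary}(b), we obtain
\[
I(X^k;D^k|U)\ge s(1-s)^{k-1}\sum_ih(\lambda/s)\,v(X_i|U).
\]
The bounds extend to the closure because $v$ ranges over a compact set.
\end{proof}

\begin{remark}
Two letters already help. Let $\lambda=10^{-6}$ and $\gamma=0.1$, so that $h(\lambda)<1.49\times10^{-5}$ and $c=c(\gamma)<0.00501$. A pair in $\Rin$ with $R_0=\lambda\ln2$ needs $1-v>0.046$, and hence has $R_1<c-2.1\times10^{-4}$. At the same $R_0$, Proposition \ref{code} with $k=2$ achieves $R_1=c-c^2>c-2.6\times10^{-5}$.
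\end{remark}

\begin{proposition}\label{outer}
For every $\mu\in(0,\frac12]$, the region $\Rout(W_{\lambda,\gamma})$ contains all nonnegative pairs with
\[
R_0\le h(\lambda)-\lambda\ln(1/\mu),\qquad R_1\le c(\gamma)-\gamma^2h(\mu).
\]
\end{proposition}
\begin{proof}
Only the marginals of $U$ and $V$ enter \eqref{shh}. Take $X$ uniform and $\rho_x^U=\rho_x^V=\proj{\psi_x^\mu}$. The third inequality in \eqref{shh} is then the sum of the first two. By Lemma \ref{binary}(c) and the concavity of $h$,
\[
I(U;Q)=h(\lambda)+h(\mu)-h\big(\mu+\lambda(1-2\mu)\big)\ge h(\lambda)-\lambda h'(\mu)\ge h(\lambda)-\lambda\ln(1/\mu).
\]
Moreover $I(X;B_1|U)\ge I(X;Y|U)=c(\gamma)-I(U;Y)$. Now $U$ is the output of a pure-state channel, and $v(X|Y)=1-\gamma^2$. Lemma \ref{binary}(b), with conditioning on $Y$, gives
\[
I(U;Y)=h(\mu)-S(U|Y)\le\gamma^2h(\mu).\qedhere
\]
\end{proof}

\subsection{Asymptotic analysis}\label{asym}

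\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{hb}, \eqref{series} and \eqref{regime}, we have $h(\lambda)=(1+o(1))\lambda L$ and $c(\gamma)+h(\lambda)=(1+o(1))\gamma^2/2$. All $o(1)$ terms below are uniform over the region considered. All regions are closed under lowering either rate.

\textbf{\emph{Upper bounds:}} In \eqref{capbound} take $s=\gamma^2/L$. For small $\lambda$ we have $s\ge2\lambda$, since $\lambda L/\gamma^2\to0$. Also $s=o(\gamma^2)$, and
\[
s\,h(\lambda/s)\ge\lambda\ln(s/\lambda)=\lambda L\,(1-\beta+o(1)).
\]
Therefore every pair in $\Raux$ satisfies
\begin{equation}\label{lim}
r_0\le1-(1-\beta)v+o(1),\qquad r_1\le v+o(1)
\end{equation}
for some $v\in[0,1]$. Since $(1-(1-\beta)v,\,v)\in\cP_\beta$, the regions $\cR_k\subseteq\cC\subseteq\Raux$ lie within $o(1)$ of $\cP_\beta$.

If $\kappa<\beta$, apply Proposition \ref{kletter} with $s=1/(kL)$. This is admissible for small $\lambda$ because $\kappa<1$. We have $(1-s)^{k-1}\ge1-1/L$ and $s\,h(\lambda/s)\ge\lambda L(1-\kappa+o(1))$. So \eqref{lim} holds on $\cR_k$ with $\kappa$ in place of $\beta$.

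\textbf{\emph{Lower bounds:}} Let $b=\min\{\kappa,\beta\}$ and
\[
\ell=\max\big\{1,\ \lfloor\min\{k,\gamma^{-2}\}/L\rfloor\big\}.
\]
Then $\ln\ell/L\to b$, $\ell\lambda\to0$ and $(\ell-1)c(\gamma)\to0$. Split the $k$ letters into $\lfloor k/\ell\rfloor$ independent blocks of length $\ell$, and use the distribution of Proposition \ref{code} on each. Fix the remaining letters, of which there are at most $k/L$, to $+1$. This gives points of $\cR_k$ converging to $(b,1)$. A uniform $U=X^k$ gives the point $(1,0)$. By convexity, $\cR_k\to\cP_b$.

The case $k=1$ gives $\Rin\to\cP_0$. The case $k=\lceil1/\lambda\rceil$ gives $\cR_k\to\cP_\beta$. Together with the upper bound, this proves $\cC\to\cP_\beta$ and $\Raux\to\cP_\beta$.

\textbf{\emph{The region $\Rout$:}} Proposition \ref{outer} with $\mu=1/L$ gives points converging to $(1,1)$. Conversely, \eqref{box} holds with $C_0=h(\lambda)$ and $C_1\le c(\gamma)+h(\lambda)$. Hence $\Rout\to\cP_1$.
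\end{proof}

\begin{remark}
Receiver $B_3$ imposes no additional constraint in this example. Theorem \ref{main} therefore also holds for the two-receiver degraded channel $(B_1,B_2)$ and the bounds $R_0\le I(U;B_2)$, $R_1\le I(X;B_1|U)$ of \cite{yhd}. With quantum $U$ this region is not achievable, and with classical $U$ it is not an outer bound. Moreover, the $k$-letter region reaches the limiting capacity region only if $k\ge\lambda^{-\beta+o(1)}$, although all dimensions are fixed.
\end{remark}

\section{Quantum broadcast channels with three or more degraded messages}\label{many}

For channels with $B_K\preceq\dots\preceq B_1$, we compare the capacity region with superposition coding that also allows rate transfer. Let $\cS^+(W)\supseteq\cS(W)$ be the set of nonnegative tuples such that, for some $p(u_0,\dots,u_{K-1},x)$,
\[
\sum_{i\le l}R_i\le\sum_{i\le l}I(U_i;B_{K-i}|U_{<i}),\qquad l=0,\dots,K-1.
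\]
For $K=3$ this set contains the region of \cite[Theorem 9]{shh}. Indeed, that region requires $U-V_2-(V_3,X)$ and, among other inequalities,
\begin{align*}
R_0&\le I(V_3;B_3),\\
R_0+R_1&\le I(V_3;B_3)+I(V_2;B_2|U)-I(V_2;V_3|U),\\
R_0+R_1+R_2&\le I(V_3;B_3)+I(V_2;B_2|U)-I(V_2;V_3|U)+I(X;B_1|V_2,V_3).
\end{align*}
The chain rule gives $I(V_2;B_2|U)-I(V_2;V_3|U)\le I(V_2;B_2|U,V_3)$. So we may take $U_0=(U,V_3)$, $U_1=V_2$ and $U_2=X$.

\begin{theorem}\label{factorK}
For every $K\ge2$ and $\varepsilon\in(0,1)$, there are a binary-input cq-broadcast channel $W$ with $B_K\preceq\dots\preceq B_1$ and numbers $C_0,\dots,C_{K-1}>0$ such that
\[
(1-\varepsilon)(C_0,\dots,C_{K-1})\in\cC(W),\qquad\text{while}\qquad\sum_{l}\frac{R_l}{C_l}\le1+\varepsilon\quad\text{on }\cS^+(W).
\]
\end{theorem}

The factor $K$ cannot be exceeded. Any achievable $R_l$ is at most $\max_p\min_{j\le K-l}I(X;B_j)$, and time sharing within $\cS(W)$ attains a fraction $1/K$ of all these values at once.

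\subsection{Channel and code construction}

Fix an integer $N\ge6$. Starting from $k_0=1$, define
\[
a_l=N^{K-l},\qquad\mu_l=2^{-a_l},\qquad k_{l+1}=2^{a_l-2a_{l+1}}k_l,\qquad s_l=\frac{1}{Nk_l},
\]
with all indices in $\{0,\dots,K-1\}$. Let $Q_l=Q[s_l,\mu_l]$, whose capacity is $C_l=s_lh(\mu_l)$. Receiver $B_{K-l}$ obtains its own independent copies of $Q_0,\dots,Q_l$. By \eqref{hb},
\begin{equation}\label{scales}
\frac{C_{l+1}}{C_l}\ge2^{2a_{l+1}-a_l}\,\frac{\mu_{l+1}a_{l+1}}{2\mu_la_l}=\frac{2^{a_{l+1}}}{2N}\ge\frac{2^N}{2N}.
\end{equation}

The code nests the block signs. Note that $k_l$ divides $k_{l+1}$, and work on $k=k_{K-1}$ letters. Layer $U_l$ consists of $k/k_l$ uniform signs, one for each consecutive block of length $k_l$. All signs are independent, and the input is
\[
X_i=\prod_{l=0}^{K-1}U_{l,\lceil i/k_l\rceil}.
\]

\subsection{Asymptotic analysis}

\begin{proof}[Proof of Theorem \ref{factorK}]
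\textbf{\emph{Achievability:}} Let $\chi_l(t)$ be the information about a uniform sign contained in $t$ repetitions over $Q_l$. By Lemma \ref{binary}(c),
\[
\chi_l(t)=\E\,h\Big(\frac{1-(1-2\mu_l)^T}{2}\Big),\qquad T\sim\mathrm{Binomial}(t,s_l).
\]
Known signs can be undone at the output by the unitary $\ket1\mapsto-\ket1$. Once $U_{<l}$ is undone, the input consists of independent uniform signs, each repeated $k_l$ times. Hence
\[
\frac1kI(U_l;Q_l^k|U_{<l})=\frac1k\big[I(X^k;Q_l^k|U_{<l})-I(X^k;Q_l^k|U_{\le l})\big]=\frac{\chi_l(k_l)}{k_l}-\frac{\chi_l(k_{l+1})}{k_{l+1}},
\]
where the last term is absent for $l=K-1$. The event $T=1$ alone gives
\[
\frac{\chi_l(k_l)}{k_l}\ge s_l(1-s_l)^{k_l-1}h(\mu_l)\ge\Big(1-\frac1N\Big)C_l .
\]
For the other term, $k_{l+1}s_l\mu_l=2^{-2a_{l+1}}/N\le\frac12$. Jensen's inequality therefore gives $\chi_l(k_{l+1})\le h(k_{l+1}s_l\mu_l)$. Using \eqref{hb} and $1+\ln N\le a_{l+1}$, we get
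\[
\frac{\chi_l(k_{l+1})}{k_{l+1}}\le s_l\mu_l\,(1+\ln N+2a_{l+1}\ln2)\le4s_l\mu_la_{l+1}\ln2\le\frac4NC_l .
\]
Every receiver that wants $M_l$ holds $Q_l$. So Lemma \ref{superpos} achieves $R_l=(1-5/N)C_l$ for all $l$ simultaneously.

\textbf{\emph{The single-letter region:}} Now fix any $p(u_0,\dots,u_{K-1},x)$ on one letter. Put $v_l=v(X|U_{\le l})$, and let $v_{-1}$ be the variance of $X$. By \eqref{sub} and Lemma \ref{binary}(b),
\begin{align*}
I(U_l;B_{K-l}|U_{<l})&=I(X;B_{K-l}|U_{<l})-I(X;B_{K-l}|U_{\le l})\\
&\le\sum_{i<l}C_i+I(X;Q_l|U_{<l})-I(X;Q_l|U_{\le l})\\
&\le\sum_{i<l}C_i+s_l\mu_l+C_l(v_{l-1}-v_l).
\end{align*}
Let $N\to\infty$. Then $s_l\mu_l\le C_l/(N\ln2)=o(C_l)$, and $\sum_{i<l}C_i=o(C_l)$ by \eqref{scales}. For $i<l$ we also have $I(U_i;B_{K-i}|U_{<i})\le C_0+\dots+C_i=o(C_l)$. The $l$-th constraint of $\cS^+$ thus gives
\[
R_l/C_l\le v_{l-1}-v_l+o(1),
\]
uniformly in the distribution. The sum over $l$ telescopes to at most $1+o(1)$.
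\end{proof}

\section{Capacity region and exponential strong converse}\label{sc}

A strong converse for $\Rout$ would say nothing about rates between $\cC$ and $\Rout$, and Theorem \ref{main} shows that such rates exist. We therefore prove it for $\cC$ itself. Write $(R-\delta)^+$ for the tuple with entries $\max\{R_l-\delta,0\}$.

\begin{theorem}\label{strong}
Let $W$ be any $K$-receiver cq-broadcast channel whose receivers have dimension at most $d$. Then $\cC(W)$ is the closure of $\bigcup_n\frac1n\cS(W^{\otimes n})$. For $R\notin\cC(W)$, put
\[
\Delta=\min\{\delta\ge0:(R-\delta)^+\in\cC(W)\}>0 .
\]
Then every code of rates $R$ and any length $n$ satisfies
\[
P_s\le2\exp\Big(-n\min\Big\{\frac\Delta4,\frac{\Delta^2}{16d}\Big\}\Big).
\]
\end{theorem}

The multi-letter formula is of a standard kind, and the contribution is the exponential bound. The proof conditions on the well-decoded messages, a change of measure familiar from classical strong converses \cite{tw}. The messages then become dependent and non-uniform, which is why Lemma \ref{fano} is stated as it is.

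\begin{proof}
Take a code with $P_s>0$ and put $a=\ln(2/P_s)$. Let $G$ be the set of message tuples whose success probability is at least $P_s/2=e^{-a}$. Then $G$ contains at least a fraction $e^{-a}$ of all tuples. Let $(M_0,\dots,M_{K-1})$ now be uniform on $G$, and let $X^n$ be the corresponding codeword. The chain rule gives
\[
\sum_l\big[\ln\lceil e^{nR_l}\rceil-S(M_l|M_{<l})\big]\le a .
\]
Every summand is nonnegative, so $S(M_l|M_{<l})\ge nR_l-a$ for each $l$.

On $G$, receiver $B_j$ decodes $J=M_{\le K-j}$ with probability at least $e^{-a}$. For $l\le K-j$, the chain rule and Lemma \ref{fano} give
\[
S(M_l|M_{<l},B_j^n)\le S(J|B_j^n)\le a+2\sqrt{dna}.
\]
Subtracting, we find
\[
\frac1nI(M_l;B_j^n|M_{<l})\ge R_l-\delta,\qquad\delta=\frac{2a}{n}+2\sqrt{\frac{da}{n}} .
\]
With $U_l=M_l$, this says that $(R-\delta)^+\in\frac1n\cS(W^{\otimes n})$. By Lemma \ref{superpos}, that set lies in $\cC(W)$.

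If $P_s\to1$, then $\delta\to0$, which proves the formula for $\cC(W)$. If $R\notin\cC(W)$, then $\delta\ge\Delta$, so one of the two terms of $\delta$ is at least $\Delta/2$. Hence $a/n\ge\min\{\Delta/4,\Delta^2/(16d)\}$.
\end{proof}

\begin{remark}
Setting the middle rate to zero covers two-degraded message sets, so the theorem applies to all three-receiver scenarios of \cite{shh}. For multilevel channels $\cC\subseteq\Rout$. The success probability therefore decays exponentially outside $\Rout$, as conjectured there.
\end{remark}

\section{Discussion}

For classical degraded and multilevel channels, conditioning on past outputs turns any block code into a single-letter distribution. With quantum outputs this step cannot be repaired for the inequalities \eqref{shh}. Classical auxiliaries miss rates that block codes attain. Unrestricted quantum auxiliaries allow too much, because they can act as a phase reference that reveals almost nothing about the input (Proposition \ref{outer}).

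Our separations are multiplicative and occur at low rates. We do not know how large the additive gap can be in high dimension. We have also determined the capacity region of $W_{\lambda,\gamma}$ only in the limit, and for fixed parameters it lies between Proposition \ref{code} and \eqref{capbound}. Finally, our results do not exclude a single-letter formula of a different form.

\section{Appendix}

\subsection{Superposition coding}

\begin{proof}[Proof of Lemma \ref{superpos}]
By blocking, it suffices to treat $k=1$. We may assume that each rate is zero or strictly below its bound. For each $(m_0,\dots,m_l)$, draw $u_l^n$ memorylessly from $p(u_l|u_{<l})$, given the codewords of the lower layers. Then draw $x^n$ from $p(x|u_0,\dots,u_{K-1})$.

Fix $l$ with $R_l>0$ and $j\le K-l$. Let $\rho$ be the state of $(U_{\le l},B_j)$. Let $\sigma$ be obtained from $\rho$ by replacing each conditional state $\rho^{B_j}_{u_{\le l}}$ with $\rho^{B_j}_{u_{<l}}$. Then $D(\rho\|\sigma)=I(U_l;B_j|U_{<l})>R_l$. The direct part of the quantum Stein lemma \cite{hp} provides tests $T_n$ with
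\[
\tr(I-T_n)\rho^{\otimes n}\to0,\qquad e^{nR_l}\tr T_n\sigma^{\otimes n}\to0 .
\]
We may take $T_n$ block diagonal in the classical registers. Given $m_{<l}$, form the square-root measurement from the blocks belonging to the candidates for $m_l$. By the Hayashi--Nagaoka inequality \cite{hn}, its expected error on the undisturbed output is
\[
\varepsilon_{jl}\le2\tr(I-T_n)\rho^{\otimes n}+4e^{nR_l}\tr T_n\sigma^{\otimes n}\to0 .
\]

Each receiver performs these measurements in increasing order of $l$, using the square roots of the POVM elements as Kraus operators. The gentle operator lemma \cite{wilde} states that $\|\sqrt\Lambda\,\omega\sqrt\Lambda-\omega\|_1\le2\sqrt{\tr(I-\Lambda)\omega}$ for states $\omega$ and $0\le\Lambda\le I$. Together with the triangle inequality, Jensen's inequality and a union bound over receivers, it bounds the expected total error by $2\sum_{j,l}\sqrt{\varepsilon_{jl}}\to0$.
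\end{proof}

\subsection{Binary channels}

\begin{proof}[Proof of Lemma \ref{binary}]
For (a) and (b), fix $u$, put $m=\E[X|U=u]$ and $w=1-m^2$, and average over $u$ at the end. By \eqref{series}, the function $t\mapsto c(\sqrt t)$ is convex on $[0,1]$. It vanishes at $0$, equals $\ln2$ at $1$, and is at least $t/2$.

(a) The information is $c(\gamma)-c(\gamma m)$, and $\gamma^2m^2/2\le c(\gamma m)\le m^2c(\gamma)$.

(b) The outputs are pure, so the information equals the entropy of their mixture. This entropy is $\ln2-c(r)$, where the Bloch radius satisfies $r^2=m^2+w(1-2\lambda)^2$. Convexity gives $c(r)\le m^2\ln2+w\,c(1-2\lambda)$, so the entropy is at least $w\,h(\lambda)$.

The smaller eigenvalue $\eta=(1-r)/2$ satisfies $\eta\le\lambda$ and $\eta(1-\eta)=w\lambda(1-\lambda)$. Hence $\eta\le w\lambda$. It follows that $h(\eta)\le h(\lambda)$ and, by \eqref{hb},
\[
h(\eta)\le h(w\lambda)\le w\lambda\ln(1/\lambda)+\lambda w\,(1+\ln(1/w))\le w\,h(\lambda)+\lambda .
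\]

(c) The eigenvalues of the mixture are $(1\pm g)/2$.

(d) The unit vectors $\sqrt{1-s}\,\ket{\perp}+\sqrt s\,\ket{\psi_\pm^{\lambda/s}}$ have inner product $1-s+s(1-2\lambda/s)=1-2\lambda$. So an isometry maps $\ket{\psi_\pm^\lambda}$ to them. Following it with the pinching $\{\proj{\perp},I-\proj{\perp}\}$ yields $Q[s,\lambda/s]$. This step was suggested by the duality between pure-state and binary symmetric channels \cite{renes}.
\end{proof}

\subsection{The Fano-type inequality}

We follow the method of \cite{cdr} and use two published inequalities. For $\rho,G>0$ and $p\ne0$, let
\[
\|G\|_{p,\rho}=\Big[\tr\big(\rho^{\frac1{2p}}G\rho^{\frac1{2p}}\big)^p\Big]^{1/p}.
\]
The first is reverse hypercontractivity \cite{bdr}, in the form stated in \cite{cdr}. Let $\rho=\bigotimes_i\rho_i>0$ be a product state and let $\Phi_t=\bigotimes_i\Phi_{t,i}$, where $\Phi_{t,i}(G)=e^{-t}G+(1-e^{-t})\tr(\rho_iG)I$. Then
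\begin{equation}\label{rhc}
\|\Phi_t(G)\|_{p,\rho}\ge\|G\|_{q,\rho}\qquad\text{for }p\le q<1\text{ and }t\ge\ln\frac{p-1}{q-1}.
\end{equation}
The second is the Araki--Lieb--Thirring inequality \cite{araki}:
\begin{equation}\label{alt}
\tr\big(\rho^{\frac1{2r}}G\rho^{\frac1{2r}}\big)^r\ge\tr\rho\,G^r\qquad\text{for }0<r\le1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{fano}]
Fix $t>0$ and let $\Psi(G)=e^{-t}G+(1-e^{-t})(\tr G)I$. We first show that
\begin{equation}\label{claim}
\tr\rho\ln\Psi^{\otimes n}(\Lambda)\ge\frac{\ln\tr\rho\Lambda}{1-e^{-t}}
\end{equation}
for product states $\rho$ and $0\le\Lambda\le I$ with $\tr\rho\Lambda>0$. Since $\Psi^{\otimes n}(\Lambda)\ge(1-e^{-t})^n(\tr\Lambda)I>0$, both sides are continuous. We may therefore assume $\rho,\Lambda>0$.

The maps $\Phi_{t,i}$ and $\Psi-\Phi_{t,i}$ are completely positive, so $\Psi^{\otimes n}(\Lambda)\ge A:=\Phi_t(\Lambda)$. For small $r>0$ put $q=1-(1+r)e^{-t}\in(0,1)$. Applying \eqref{alt} to $A^{-1}$, and then Jensen's inequality, gives
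\[
\|A\|_{-r,\rho}^{-r}\ge\tr\rho A^{-r}\ge\exp(-r\tr\rho\ln A).
\]
Combining this with \eqref{rhc}, \eqref{alt} and $\Lambda^q\ge\Lambda$, we obtain
\[
\exp(\tr\rho\ln A)\ge\|A\|_{-r,\rho}\ge\|\Lambda\|_{q,\rho}\ge(\tr\rho\Lambda)^{1/q}.
\]
Letting $r\to0$ and using operator monotonicity of the logarithm proves \eqref{claim}.

Now restrict to values of $J$ with positive probability, and set $T=\sum_j\proj j\otimes\Psi^{\otimes n}(\Lambda_j)>0$. We have
\[
\sum_j\Psi^{\otimes n}(\Lambda_j)\le\Psi^{\otimes n}(I)\le e^{dtn}I .
\]
Measuring in an eigenbasis of $T$, and using data processing and Jensen's inequality, gives $D(\omega\|\sigma)\ge\tr\omega\ln T-\ln\tr\sigma T$ for every state $\omega$ and every $\sigma\ge0$. Take $\omega=\rho^{JB^n}$ and $\sigma=I\otimes\rho^{B^n}$. Applying \eqref{claim} to each pair $(j,x^n)$ yields
\[
S(J|B^n)=-D(\omega\|\sigma)\le\frac{a}{1-e^{-t}}+dtn\le a+\frac at+dtn .
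\]
The choice $t=\sqrt{a/(dn)}$ completes the proof.
\end{proof}

\end{document}
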